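\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}

\title{A short proof of exponential ergodicity for a conservative particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Brze\'zniak, Flandoli,
Neklyudov and Zegarli\'nski on the exponential convergence of a conservative
particle system to Gaussian equilibrium. The rate is the same and the
constant is one. The estimate comes from one identity for polynomials and
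the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

This note concerns an infinite chain of particles in which neighbours exchange
energy through random rotations, at rates that grow along the chain. The chain
comes from the dyadic model of turbulence \cite{BFM}. With constant rates, such
systems approach equilibrium only polynomially fast \cite{INZ}. Brze\'zniak,
Flandoli, Neklyudov and Zegarli\'nski \cite[Theorem 6.1]{BFNZ} found that
geometrically growing rates give exponential convergence, although the energy
is still formally conserved.

Their proof, like the one in \cite{INZ}, interpolates along the semigroup to
obtain an infinite system of integral inequalities for the partial derivatives.
That system is compared with a discrete heat equation. The decay of the latter
is taken from \cite{BFM}, where it rests on the escape of a birth and death
process to infinity.

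We replace these three steps by an inequality that does not involve time
(Lemma \ref{lem:main}), summed along the chain. All the computations are finite
sums of Gaussian integrals of polynomials, so no regularity of the semigroup
is needed. The only outside facts used are the Hermite expansion and the
Friedrichs extension.

The use of the norms of the individual partial derivatives, and of the symmetry
behind Proposition \ref{prop:sym}, comes from \cite{INZ,BFNZ}. Lemma
\ref{lem:main} is an analogue of the Hoffmann-Ostenhof inequality \cite{HO},
which bounds the gradient of the square root of a one-particle density by the
kinetic energy. The summation is the usual path argument for Poincar\'e
inequalities, see \cite{DS}. For related finite systems with reservoirs, the
spectral gap has been reduced to a one-particle problem in \cite{KS,CQS}.

The theorem is about the semigroup generated in $L^2$ of the Gaussian measure.
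In \cite{BFNZ} this semigroup is also identified with the transition semigroup
of the so-called moderate solutions, but the two differ, as follows from
\cite{BM}. The Appendix, which the proof does not use, shows that the first
semigroup is uniquely determined and that the estimate is false for the second.

\section{The system}

Let $k_0=0$ and let $k_1,k_2,\ldots$ be positive numbers such that
\[
\nu=\sum_{n=1}^\infty\frac{n}{k_n^2}<\infty .
\]
The case of \cite{BFNZ} is $k_n=\lambda^n$ with $\lambda>1$. The system is
\begin{equation}\label{system}
dX_n=k_{n-1}X_{n-1}\circ dW_{n-1}-k_nX_{n+1}\circ dW_n,\qquad n\geq1,
\end{equation}
where the $W_n$ are independent Brownian motions. Its generator is
\begin{equation}\label{generator}
\mathcal L=\frac12\sum_{j=1}^\infty k_j^2D_j^2,\qquad
D_j=x_j\partial_{j+1}-x_{j+1}\partial_j .
\end{equation}
We first let $\mathcal L$ act on the space $\mathcal P$ of real polynomials in
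finitely many of the variables $x_n$. On each polynomial the sum is finite.

Fix $r>0$. Let $\mu_r$ be the measure on $\mathbb R^{\mathbb N}$ under which the
coordinates are independent centred Gaussian variables of variance $r$. Write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(\mu_r)$, and put
\[
\mathcal A_r(f)=\sum_{n=1}^\infty\|\partial_nf\|^2 .
\]
The Gaussian Sobolev space with squared norm $\|f\|^2+\mathcal A_r(f)$ is
denoted by $\mathcal H^1$.

\section{Symmetry of the generator}

On $\mathcal P$ the adjoint of $\partial_n$ is $\partial_n^*=x_n/r-\partial_n$.
Let $\mathcal P_m$ be the span of the Hermite polynomials
$\partial_{n_1}^*\cdots\partial_{n_m}^*1$ of degree $m$, and let $K_m$ be its
closure in $L^2(\mu_r)$. Then $\partial_n^*$ maps $\mathcal P_m$ to
$\mathcal P_{m+1}$, and $\partial_n$ maps $\mathcal P_{m+1}$ to $\mathcal P_m$.
The Hermite expansion \cite[Theorem 1.1.1, Proposition 1.2.2]{Nualart} states
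that
\begin{equation}\label{chaos}
L^2(\mu_r)=\bigoplus_{m\geq0}K_m,\qquad
\mathcal A_r(f)=\frac1r\sum_{m\geq1}m\|f_m\|^2,
\end{equation}
where $f_m$ is the projection of $f$ on $K_m$, and that $f\in\mathcal H^1$
exactly when the last sum is finite.

\begin{proposition}\label{prop:sym}
Each $D_j$ is antisymmetric on $\mathcal P$ and preserves every $\mathcal P_m$.
Hence $\mathcal L$ is symmetric, preserves every $\mathcal P_m$, and satisfies
\begin{equation}\label{form}
(-\mathcal Lf,f)=\frac12\sum_jk_j^2\|D_jf\|^2,\qquad f\in\mathcal P.
\end{equation}
\end{proposition}

\begin{proof}
We have $D_j=r(\partial_j^*\partial_{j+1}-\partial_{j+1}^*\partial_j)$.
\end{proof}

\medskip
Closing the quadratic form of a densely defined nonnegative symmetric operator
gives a self-adjoint extension with the same lower bound, the Friedrichs
extension \cite[Theorem X.23]{RS}.

\begin{definition}\label{def:semigroup}
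We extend $-\mathcal L$ from $\mathcal P$ in this way, keep the same symbol for
the extension, and set $P_t=e^{t\mathcal L}$.
\end{definition}

This is the self-adjoint semigroup of \cite[Corollary 5.2]{BFNZ}. (There is no
other self-adjoint extension to choose, see Proposition \ref{prop:unique}.) The
spaces $\mathcal P_m$ are orthogonal both for the scalar product and for the
form \eqref{form}. So the extension is the direct sum of the Friedrichs
extensions from the $\mathcal P_m$, and $P_t$ preserves every $K_m$.

\section{Ergodicity}

\begin{lemma}\label{lem:main}
For every $f\in\mathcal P$ and $j\geq1$,
\[
\big|\,\|\partial_jf\|-\|\partial_{j+1}f\|\,\big|\leq\mathcal A_r(D_jf)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $u=\partial_jf$ and $v=\partial_{j+1}f$. By the product rule,
\begin{equation}\label{product}
\partial_jD_jf=D_ju+v,\qquad\partial_{j+1}D_jf=D_jv-u .
\end{equation}
Since $(D_ju,v)+(D_jv,u)=0$, we get
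\[
\|v\|^2-\|u\|^2=(\partial_jD_jf,v)+(\partial_{j+1}D_jf,u).
\]
The modulus of the right-hand side is at most
$\mathcal A_r(D_jf)^{1/2}(\|v\|+\|u\|)$. Divide by $\|v\|+\|u\|$; if this
number is zero there is nothing to prove.
\end{proof}

\begin{theorem}\label{thm:main}
For all $f\in\mathcal H^1$ and $t\geq0$ we have $P_tf\in\mathcal H^1$ and
\begin{equation}\label{main}
\mathcal A_r(P_tf)\leq e^{-t/\nu}\mathcal A_r(f).
\end{equation}
\end{theorem}

\begin{proof}
Let $g\in\mathcal P_m$ with $m\geq1$. Since $\partial_jg=0$ for large $j$, we
can sum Lemma \ref{lem:main} over $j\geq n$. With the Cauchy--Schwarz
inequality this gives
\[
\|\partial_ng\|^2\leq\Big(\sum_{j\geq n}\mathcal A_r(D_jg)^{1/2}\Big)^2
\leq\Big(\sum_{j\geq n}k_j^{-2}\Big)\sum_{j\geq1}k_j^2\mathcal A_r(D_jg).
\]
Now sum over $n$. As $\sum_n\sum_{j\geq n}k_j^{-2}=\nu$, we obtain
\[
\mathcal A_r(g)\leq\nu\sum_jk_j^2\mathcal A_r(D_jg).
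\]
Both $g$ and $D_jg$ lie in $\mathcal P_m$, where
$\mathcal A_r=\frac mr\|\cdot\|^2$. Cancelling $m/r$ and using \eqref{form}, we
find
\[
\|g\|^2\leq2\nu\,(-\mathcal Lg,g).
\]
The Friedrichs extension keeps this bound, so $-\mathcal L\geq1/(2\nu)$ on
$K_m$. By the spectral theorem, for every $f\in L^2(\mu_r)$,
\begin{equation}\label{level}
\|(P_tf)_m\|^2=\|P_tf_m\|^2\leq e^{-t/\nu}\|f_m\|^2,\qquad m\geq1 .
\end{equation}
Multiply by $m/r$ and sum over $m$. By \eqref{chaos} the result is
\eqref{main}.
\end{proof}

\begin{corollary}\label{cor:gap}
We have
\begin{align*}
\|P_tf-\mu_rf\|^2&\leq e^{-t/\nu}\|f-\mu_rf\|^2,&&f\in L^2(\mu_r),\\
\|f-\mu_rf\|^2&\leq2\nu\,(-\mathcal Lf,f),&&f\in D(\mathcal L).
\end{align*}
\end{corollary}

\begin{proof}
Since $P_t1=1$, the first inequality is the sum of \eqref{level} over $m\geq1$.
The second follows by differentiating at $t=0$.
\end{proof}

\begin{remark}
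For $k_n=\lambda^n$, Theorem \ref{thm:main} is \cite[Theorem 6.1]{BFNZ} with
the constant $C(\lambda)$ equal to $1$. The second inequality of Corollary
\ref{cor:gap} is \cite[Corollary 6.4]{BFNZ} without the logarithmic factor.
\end{remark}

\appendix
\section{Identification of the semigroup}

The next result shows that Definition \ref{def:semigroup} involves no choice.
Its proof is a stationary version of the commutator computation in
\cite{INZ,BFNZ}.

\begin{proposition}\label{prop:unique}
The operator $\mathcal L$ is essentially self-adjoint on $\mathcal P$. Hence
$(P_t)$ is the only strongly continuous semigroup on $L^2(\mu_r)$ whose
generator is given by \eqref{generator} on $\mathcal P$.
\end{proposition}

\begin{proof}
Let $\mathcal L_m$ be the closure of $\mathcal L|_{\mathcal P_m}$ in $K_m$. It
suffices to show that every $\mathcal L_m$ is self-adjoint. We use induction,
starting from $\mathcal L_0=0$. Let $m\geq1$. Since $\mathcal L_m\leq0$, we
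only have to check that $\mathcal L_m^*g=g$ implies $g=0$
\cite[Theorem X.26]{RS}.

By \eqref{chaos}, $\partial_n$ is bounded from $K_{l+1}$ to $K_l$ for every
$l$. So each $D_j$ extends to a bounded antisymmetric operator on each $K_l$.
Applying \eqref{product} twice gives
$\partial_n\mathcal L=\mathcal L\partial_n+B_n$ on $\mathcal P$, where
\[
2B_n=k_n^2(2D_n\partial_{n+1}-\partial_n)
-k_{n-1}^2(2D_{n-1}\partial_{n-1}+\partial_n).
\]
Here and below, terms containing $k_0$ are absent. Taking adjoints,
$\mathcal L\partial_n^*=\partial_n^*\mathcal L+B_n^*$ on $\mathcal P$. Put
$u_n=\partial_ng$. For $\psi\in\mathcal P_{m-1}$,
\[
(u_n,\psi)=(g,\partial_n^*\psi)=(g,\mathcal L\partial_n^*\psi)
=(u_n,\mathcal L\psi)+(B_ng,\psi).
\]
Thus $u_n$ lies in the domain of $\mathcal L_{m-1}^*=\mathcal L_{m-1}$, and
$u_n=\mathcal L_{m-1}u_n+B_ng$. The bound
\[
2(\mathcal L_{m-1}u,u)\leq-k_n^2\|D_nu\|^2-k_{n-1}^2\|D_{n-1}u\|^2
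\]
holds on $\mathcal P_{m-1}$ by \eqref{form}, and so on the domain of the
closure. Completing squares, we get
\begin{align*}
2\|u_n\|^2\leq{}&k_n^2\big(\|u_{n+1}\|^2-\|u_n\|^2-\|D_nu_n+u_{n+1}\|^2\big)\\
&+k_{n-1}^2\big(\|u_{n-1}\|^2-\|u_n\|^2-\|D_{n-1}u_n-u_{n-1}\|^2\big).
\end{align*}
Since $\sum_n\|u_n\|^2=\frac mr\|g\|^2<\infty$, some $n$ maximizes $\|u_n\|$.
For that $n$ the right-hand side is nonpositive. Hence all the $u_n$ vanish,
and $g=0$.

The last assertion holds because generators are closed and no generator
properly extends another.
\end{proof}

\begin{remark}\upshape
The semigroup $P_t$ is the limit of the finite conservative chains. Replace
$k_j$ by $0$ for $j\geq N$ in \eqref{system}. The solution is then a random
rotation of the first $N$ coordinates, so its transition semigroup $P_t^N$ is a
strongly continuous contraction semigroup on $L^2(\mu_r)$. On each polynomial
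its generator agrees with $\mathcal L$ for large $N$. By the Trotter--Kato
theorem \cite[Chapter 1, Theorem 6.1]{EK}, convergence of generators on a core
implies strong convergence of contraction semigroups. Hence $P_t^Nf\to P_tf$ in
$L^2(\mu_r)$. In particular $P_t$ is Markov and preserves $\mu_r$.
\end{remark}

\begin{remark}\upshape
Let $k_n=\lambda^n$ and $W=\{x:\sum_nk_n^{-2}x_n^2<\infty\}$, so that
$\mu_r(W)=1$. The moderate solution $X^x$ of \cite{BFNZ} is the limit in
$L^\infty([0,T];L^2(\Omega;W))$ of the $l^2$-valued solutions started from the
truncations of $x\in W$. Put $Q_tf(x)=\mathbb Ef(X^x(t))$. We show that
\eqref{main} fails for $Q_t$, even with an extra constant. The reason, found by
Bianchi and Morandin \cite{BM}, is that moderate solutions enter $l^2$, whereas
$\mu_r(l^2)=0$.

The second moments $q_i=\mathbb EX_i^2$ of the approximating solutions satisfy
$\int_0^T\sum_iq_i\,dt<\infty$ and, by It\^o's formula,
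$q_i'=k_i^2(q_{i+1}-q_i)+k_{i-1}^2(q_{i-1}-q_i)$. Hence, for $M\geq n$,
\[
\frac d{dt}\sum_{i\leq M}k_{\max(i,n)}^{-2}\,q_i
=-(1-\lambda^{-2})q_n+q_{M+1}-\lambda^{-2}q_M .
\]
Integrating, letting $M\to\infty$ and passing to the moderate solution, we get
\[
(1-\lambda^{-2})\int_0^T\mathbb EX_n^x(t)^2\,dt
\leq\sum_ik_{\max(i,n)}^{-2}\,x_i^2 .
\]
The right-hand side, summed over $n$ and integrated against $\mu_r$, is at most
$2r\nu$. So we can fix $t>0$ such that
$\int\mathbb E|X^x(t)|_{l^2}^2\,\mu_r(dx)<\infty$.

Let $S_N=N^{-1/2}\sum_{n\leq N}x_n^2$ and $f_N=x_1e^{-S_N}$. We have
$|\nabla f_N|^2\leq2(1+4S_N^2)e^{-2S_N}$, and $S_N\to\infty$ $\mu_r$-almost
surely. Therefore $\mathcal A_r(f_N)\to0$. On $l^2$, however, $S_N\to0$. By
dominated convergence,
\[
Q_tf_N\to\mathbb EX_1^x(t)=e^{-k_1^2t/2}x_1\quad\text{in }L^2(\mu_r).
\]
By \eqref{chaos} and Fatou's lemma,
$\liminf_N\mathcal A_r(Q_tf_N)\geq e^{-k_1^2t}>0$.
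\end{remark}

\begin{thebibliography}{99}

\bibitem{BFM} D. Barbato, F. Flandoli, F. Morandin, Anomalous dissipation in a
stochastic inviscid dyadic model, \emph{Ann. Appl. Probab.} 21 (2011),
2424--2446.

\bibitem{BM} L. A. Bianchi, F. Morandin, Linear stochastic dyadic model,
arXiv:2010.14341.

\bibitem{BFNZ} Z. Brze\'zniak, F. Flandoli, M. Neklyudov, B. Zegarli\'nski,
Conservative interacting particles system with anomalous rate of ergodicity,
\emph{J. Stat. Phys.} 144 (2011), 1171--1185. Our references are to the version
arXiv:1012.0582.

\bibitem{CQS} P. Caputo, M. Quattropani, F. Sau, Aldous' spectral gap phenomena
in stochastic exchange models, arXiv:2609.10450.

\bibitem{DS} P. Diaconis, D. Stroock, Geometric bounds for eigenvalues of Markov
chains, \emph{Ann. Appl. Probab.} 1 (1991), 36--61.

\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes: Characterization
and Convergence}, Wiley, 1986.

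\bibitem{HO} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, ``Schr\"odinger
inequalities'' and asymptotic behavior of the electron density of atoms and
molecules, \emph{Phys. Rev. A} 16 (1977), 1782--1785.

\bibitem{INZ} J. Inglis, M. Neklyudov, B. Zegarli\'nski, Ergodicity for infinite
particle systems with locally conserved quantities, arXiv:1002.0282.

\bibitem{KS} S. Kim, F. Sau, One- and two-particle spectral gap identities for
the symmetric inclusion process and related models, arXiv:2412.01489.

\bibitem{Nualart} D. Nualart, \emph{The Malliavin Calculus and Related Topics},
2nd ed., Springer, 2006.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics II:
Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\end{thebibliography}

\end{document}
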